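\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{Dimensions and Hochschild cohomology of the primitive factor algebras of $U_q^+(\mathfrak{g})$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gk}{\mathrm{GKdim}\,}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gr}{\mathrm{gr}^W}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\preuve}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be any complex simple Lie algebra, and assume that $q\in\C^*$ is not a root of unity. By analogy with a theorem of Dixmier, the simple factor algebras of $U_q^+(\g)$ are regarded as quantum Weyl algebras. We determine their main homological invariants. Let $A$ be a primitive factor algebra with its non-zero normal elements inverted, and let $L$ be the corresponding symplectic leaf, of dimension $2d$. We show that the category of $A$-modules is glued from the module categories of finitely many quantum tori. We deduce that $A$ has Krull and global dimension $d$ and satisfies Bernstein's inequality. We then prove that $A$ is a Calabi-Yau algebra whose Hochschild cohomology groups are isomorphic to the singular cohomology groups of $L$. The same results hold for all quantum Schubert cell algebras.
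\end{abstract}

\begin{center}\large\textbf{Introduction}\end{center}

By a theorem of Dixmier (see \cite{Di}), every primitive factor of the enveloping algebra of a finite dimensional complex nilpotent Lie algebra is a Weyl algebra $A_d(\C)$, where $2d$ is the dimension of the associated coadjoint orbit. Such a factor therefore has Krull and global dimension $d$, its non-zero modules have Gelfand-Kirillov dimension at least $d$, and its Hochschild cohomology is that of a point.

Launois \cite{La} compared the simple factor algebras of Gelfand-Kirillov dimension $2$ of $U_q^+(B_2)$ with $A_1(\C)$. He found three non-isomorphic families, so that no single algebra plays the part of $A_d(\C)$ in the quantum case. Since then the torus-invariant prime ideals of $U_q^+(\g)$, and more generally of the quantum Schubert cell algebras $U_q^+[w]$, have been classified \cite{MC,Y1,Y2}. Through the theory of Goodearl and Letzter \cite{GoLe}, this parametrises the primitive ideals. Much less is known about the homological invariants of the factor algebras. To our knowledge they had been computed only in special families: quantum tori \cite{MP,Br,Wa}, generalized Weyl algebras and, in type $G_2$, the first Hochschild cohomology group of a family of simple factors \cite{LO}.

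In this paper we treat all types, all primitive ideals and all $q$ which are not roots of unity. Let $P$ be a primitive ideal of $U_q^+[w]$, and let $A_P$ be the localisation of $U_q^+[w]/P$ at its non-zero normal elements. This algebra is simple, and it equals $U_q^+[w]/P$ when $P$ is maximal. The stratum of $P$ is indexed by an element $v\leq w$ of the Weyl group. The pair $(v,w)$ also defines an open Richardson variety, whose symplectic leaves are permuted transitively by the maximal torus. Let $L$ be one of these leaves, and let $2d$ be its dimension. We prove the following (Theorems \ref{dimensions}, \ref{cells} and \ref{main}).
\begin{itemize}
\item $A_P$ has Gelfand-Kirillov dimension $2d$, and its Krull and global dimensions are $d$. Every non-zero $A_P$-module has Gelfand-Kirillov dimension at least $d$.
\item The category of $A_P$-modules has a finite filtration whose quotients are the module categories of simple quantum tori. This reduces the classification of simple holonomic modules to the case of quantum tori.
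\item $A_P$ is Calabi-Yau of dimension $2d$, we have $K_0(A_P)\simeq K_0(L)$, and
$$\HH^i(A_P)\simeq H^i(L,\C)\qquad\mbox{for all } i.$$
\end{itemize}
The last formula is an isomorphism of vector spaces; we make no claim about products. It contains the homological part of Dixmier's theorem in quantum form: a coadjoint orbit of a nilpotent group is contractible, whereas $L$ is not as soon as $d>0$. For instance, it implies that all derivations of $A_P$ are inner if and only if all its units are scalars. It also separates the three families of \cite{La} up to Morita equivalence.

A formula of the same shape is classical for formal deformation quantizations, which are complete in the deformation parameter \cite{Bry,NT}. That result does not apply to the finitely generated algebras $A_P$, and we do not use it.

The proof has two parts. First, we quantize the recursion of Deodhar \cite{De} for Richardson varieties, over a base which contains both $q$ and $1$. At each step the algebra is covered by two Ore localisations, one of which is a generalized Weyl algebra, and an analogue of Kashiwara's lemma on $D$-modules applies to the latter. Lemma \ref{inner} adapts an argument of \cite{GoLe}, the normal element $\widehat c$ below is that of \cite{GoLa}, and the covering is modelled on those of locally acyclic cluster algebras \cite{Mu}. Next, we use algebraic $K$-theory to pass from $q$ to $1$. This expresses the Hochschild homology of $A_P$ in terms of the weight filtration of $L$:
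$$\HH_i(A_P)\simeq\bigoplus_p \gr_{2p}H^{2p-i}(L,\C).$$
We conclude by means of the ``curious Lefschetz'' symmetry of $H^*(L,\C)$, which we prove by the method of Mellit \cite{Me} (see also \cite{LS,GaLa}).

\section{$U_q^+[w]$ and its torus-invariant prime factors.}

This section sets up a family of algebras joining $U_q^+[w]$ to its semiclassical limit, and collects the known results that we need.

\subsection{The base ring.}

We denote by $k$ a principal ideal domain containing $\C[t]$, with exactly two maximal ideals $\langle t-q\rangle$ and $\langle t-1\rangle$, both with residue field $\C$. A localisation of $\C[t]$ will do. If we adjoin to $k$ a root of a unit, and localise at one point above each maximal ideal, we obtain another such ring. We allow ourselves finitely many extensions of this kind.

Set $\hbar=t-1$, and let $\F$ be the field of fractions of $k$. For $m\neq0$, the element $t^m-1$ is $\hbar$ times a unit. A $k$-module $M$ has three \emph{fibres} $M_\F$, $M_q$ and $M_1$. A map of torsion-free $k$-modules which is bijective on the three fibres is bijective. An element of $M$ is \emph{indivisible} if its images in $M_q$ and $M_1$ are non-zero.

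Let $Q$ be the root lattice of $\g$. An automorphism of a $Q$-graded $k$-algebra is \emph{diagonal} if it has the form $b\mapsto t^{f(\deg b)}b$ with $f\in\mathrm{Hom}(Q,\Z)$. The same formula then defines it on every $Q$-graded $k$-algebra.

\subsection{Invariant prime ideals.}

Fix a reduced expression, of length $N$, of an element $w$ of the Weyl group. The algebra $U_q^+[w]$ is generated by the associated root vectors $E_{\beta_1},\dots,E_{\beta_N}$. For the longest element it is $U_q^+(\g)$. Its torus-invariant ideals are its $Q$-graded ideals.

In the algebra $U_t^+[w]$ over $\F$, let $R$ be the $k$-span of the ordered monomials in the elements $x_j=\hbar E_{\beta_j}$. This is a subalgebra which is commutative modulo $\hbar$ (see \cite[\S 12]{DP}). Thus $R_q=U_q^+[w]$, and $R_1$ is a Poisson algebra for the bracket induced by $\hbar^{-1}[\,\cdot\,,\cdot\,]$. If $N\geq1$, let $R'$ be the algebra attached to the first $N-1$ letters, and set $x=x_N$. Then (see \cite{MC,LY})
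$$R=R'[x;\sigma,\delta],$$
where $\sigma$ is diagonal, $\delta$ is locally nilpotent, and $\sigma(x)=\lambda x$ with $\lambda=t^m$ for some $m\neq0$. Since $R_1$ is commutative, we have $\delta(R')\subseteq\hbar R'$.

Let $\J$ be the set of contractions to $R$ of the graded prime ideals of $R_\F$.

\begin{prop}\label{known}
\begin{enumerate}
\item The poset $\J$ is isomorphic to the Bruhat interval $\{v\leq w\}$. Reduction identifies it with the poset of graded prime ideals of $R_q$, and with the poset of graded Poisson prime ideals of $R_1$. For $J\in\J$, the three fibres of $R/J$ are domains.
\item $R_1$ is the coordinate ring of the Schubert cell of $w$, with a non-zero multiple of its standard Poisson structure. The ideal attached to $v$ defines the closure of the open Richardson variety of $(v,w)$, and the latter variety is one torus orbit of symplectic leaves.
\item If $J\subsetneq J'$ in $\J$, then $J'/J$ contains a homogeneous element $c\neq0$ such that $cb=\varphi(b)c$ for all $b\in R/J$, with $\varphi$ diagonal.
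\item The map $J\mapsto J\cap R'$ on $\J$ is two-to-one onto its image.
\end{enumerate}
\end{prop}
\preuve Over $\F$ and at $q$, the classification and assertion 3 are in \cite{Y1,Y2}; see also \cite[\S\S2.4--2.5]{LY}. Graded primes are completely prime by \cite{GoLe}. The Poisson statements are in \cite{GY,Y3}. If $s$ is the last letter of $w$, the ideal attached to $v$ contracts to the ideal attached to $\min(v,vs)$ (see \cite{LY}), whence assertion 4.

It remains to see that reduction matches these descriptions. In each fibre, the ideal attached to $v$ consists of the elements
$$\sum_{\mathbf m}\epsilon_{\mathbf m}\langle\xi,E^{(\mathbf m)}v_{w\Lambda}\rangle\,x^{\mathbf m}.$$
Here $\Lambda$ is a dominant weight, the $E^{(\mathbf m)}$ are PBW monomials in divided powers, the $\epsilon_{\mathbf m}$ are units of $k$, and $\xi\in V(\Lambda)^*$ vanishes on the opposite Demazure module $V^v(\Lambda)$. At $t=1$ this uses the fact that Richardson varieties are reduced intersections \cite{BK}. Now $V^v(\Lambda)$ and the Demazure module $V_w(\Lambda)$ are spanned by subsets of the canonical basis \cite{Ka}. So the above elements lift to the member of $\J$ attached to $v$. Moreover, the component of degree $\gamma$ of the factor algebra has dimension $\dim(V_w(\Lambda)\cap V^v(\Lambda))_{w\Lambda+\gamma}$ for large $\Lambda$, which is the same in the three fibres. Hence the reduction is exactly the ideal attached to $v$. \fin

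\subsection{Some localisations.}

Let $J\in\J$. A \emph{boundary element} of $R/J$ is an indivisible homogeneous normal element lying in $J'/J$ for every $J'\supsetneq J$ in $\J$. By Proposition \ref{known}, there is one which normalises $R/J$ through a diagonal automorphism.

\begin{lem}\label{boundary}
The algebra $R(J)=(R/J)[b^{-1}]$ does not depend on the boundary element $b$. Its fibres over $\F$ and at $q$ have no non-zero proper graded ideal. Its fibre at $1$ is the coordinate ring of the open Richardson variety.
\end{lem}
\preuve By Proposition \ref{known}, the fibres have no non-zero graded prime ideal (Poisson prime ideal, at $t=1$). So they have no non-zero proper graded (Poisson) ideal. Any boundary element $b'$ generates a non-zero graded ideal in each fibre. At $t=1$ this ideal is Poisson, because $b'(R/J)\cap\hbar(R/J)=\hbar b'(R/J)$. Thus $b'$ is a unit in each fibre of $(R/J)[b^{-1}]$, and hence in this algebra. This gives the independence, and shows that the zero set of $b$ at $t=1$ is the union of the smaller Richardson varieties. \fin

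Let $S$ be a $k$-torsion-free Noetherian domain. We call a non-zero $c\in S$ \emph{split} if every $b\in S$ is killed, in the division ring of fractions, by a product of operators $\Ad(c)-t^j$ with $j\in\Z$. It is enough to test this on generators. Expanding such a product gives $c^nb\in Sc$ and $bc^n\in cS$ for some $n$. Hence the powers of a split element form an Ore set, and $\Ad(c)$ is locally finite on $S[c^{-1}]$. Both properties pass to factor algebras.

\section{Removing the last generator.}

We now express $R(J)$ in terms of the corresponding algebras for $R'$. Assume that $N\geq1$, fix $J\in\J$, and set
$$B=R'/(J\cap R'),\qquad E=B[x;\sigma,\delta].$$
This makes sense, because $J\cap R'$ is $\delta$-stable. We write $\J(B)$ and $\J(E)$ for the corresponding sets of ideals of $B$ and $E$. By Proposition \ref{known}, exactly two members of $\J(E)$ meet $B$ trivially. They are $0$ and an ideal $J^+$, and the image of $J$ is one of them. Choose a boundary element $c$ of $B$ with $cb=\varphi(b)c$ and $\varphi$ diagonal, and set $B^\circ=B[c^{-1}]$.

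\subsection{The derivation $\delta$ on $B^\circ$.}

\begin{lem}\label{inner}
There is a homogeneous $a\in B^\circ$, of the same degree as $x$, such that $\delta(b)=ab-\sigma(b)a$ for all $b\in B^\circ$. If $z=x-a$, then $E[c^{-1}]=B^\circ[z;\sigma]$ and $J^+=E\cap zB^\circ[z;\sigma]$.
\end{lem}
\preuve The ideal $J^+$ extends to a non-zero proper graded ideal of $B^\circ_\F[x;\sigma,\delta]$. By Lemma \ref{boundary}, this ideal contains a homogeneous monic polynomial $f=x^n+f_1x^{n-1}+\cdots$ of minimal degree $n\geq1$. Minimality gives $fb=\sigma^n(b)f$ for $b\in B^\circ_\F$. Compare the coefficients of $x^{n-1}$, using $\sigma\delta=\lambda\delta\sigma$. We find that $a=-f_1/(1+\lambda+\dots+\lambda^{n-1})$ induces $\delta$. In particular, $\delta(a)=(1-\lambda)a^2$.

If $a\neq0$, write $a=\epsilon a'$ with $\epsilon\in\F$ and $a'$ indivisible in $B^\circ$. Then $(1-\lambda)\epsilon a'^2=\delta(a')\in\hbar B^\circ$. Since $a'^2$ is indivisible, $\epsilon\in k$. Thus $a\in B^\circ$.

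Finally, conjugation by $z$ has distinct eigenvalues on the terms of a homogeneous element $\sum b_iz^i$. So $B^\circ_\F[z^{\pm1};\sigma]$ has no non-zero proper graded ideal. The description of $J^+$ follows. \fin

Two cases can be settled at once. Every member of $\J(E)$ other than $0$ and $J^+$ contains $c$. Hence $c$ is a boundary element of $E/J^+\subseteq B^\circ$. If $\delta=0$, then $a=0$ and $cx$ is a boundary element of $E$. Therefore
\begin{equation}\label{easy}
R(J)=B^\circ\ \mbox{ if $J$ maps to $J^+$},\qquad
R(J)=B^\circ[x^{\pm1};\sigma]\ \mbox{ if $J$ maps to $0$ and $\delta=0$}.
\end{equation}

\subsection{A covering by two localisations.}

A \emph{Richardson algebra of length $N$} is an iterated skew Laurent extension $S=R(J)[u_1^{\pm1},\dots,u_m^{\pm1}]$, where $R$ is attached to a word of length $N$, the $u_i$ act on $R(J)$ by diagonal automorphisms, and they commute with each other up to powers of $t$. It is a Noetherian domain, graded by $Q\times\Z^m$. Those of length $0$ are quantum tori.

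\begin{prop}\label{cover}
Let $S$ be a Richardson algebra of length $N\geq1$. Then either $S$ is also a Richardson algebra of length $N-1$, or it contains homogeneous split elements $c,e$, commuting up to a power of $t$, with the following properties.
\begin{enumerate}
\item $Sc^n+Se^n=S$ for all $n$.
\item $S[c^{-1}]$ is a Richardson algebra of length $N-1$.
\item There is a Richardson algebra $D$ of length $N-1$ such that
$$S[e^{-1}]=\bigoplus_{n\geq0}D[\zeta^{\pm1}]x^n\oplus\bigoplus_{n>0}D[\zeta^{\pm1}]y^n,$$
where $\zeta$ commutes with $D$ and, for $b\in D$,
\begin{equation}\label{gwa}
\begin{array}{lll}
yx=1+\zeta, & xb=\tau(b)x, & x\zeta=\lambda^{-1}\zeta x,\\
xy=1+\lambda^{-1}\zeta,\quad & yb=\tau^{-1}(b)y,\quad & y\zeta=\lambda\zeta y.
\end{array}
\end{equation}
The automorphism $\tau$ multiplies each homogeneous element of $D$ by a power of $t$. Moreover, $e$ is a unit of $D$, and $c=ey^s$ with $s\geq1$.
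\end{enumerate}
\end{prop}
\preuve In view of (\ref{easy}), we may assume that $J$ maps to $0$ and that $\delta\neq0$, so that $a\neq0$. We treat $S=R(J)$ first. If $b$ is homogeneous and $\sigma(b)=\mu b$, then
\begin{equation}\label{delta}
\delta(ba^j)=\big(\Ad(a)-\mu\lambda^j\big)(b)\,a^{j+1}\qquad(j\in\Z).
\end{equation}

\medskip\noindent$\bullet$ Step 1: the elements $e$ and $\widehat c$.

Write $\sigma(c)=\mu c$ and $ca=\nu ac$. By (\ref{delta}), $\delta(ca^j)=\nu^{-1}(1-\mu\nu\lambda^j)ca^{j+1}$. As $\delta$ is locally nilpotent on $B$, we have $\mu\nu\lambda^s=1$ for some $s\geq0$. If $s$ were $0$, then $\delta$ would kill $c$ and be locally nilpotent on $B^\circ$. This is impossible, since $\delta(a^j)=(1-\lambda^j)a^{j+1}$. So $s\geq1$. Since $\delta(B)\subseteq\hbar B$, we get $ca^j\in B$ for $0\leq j\leq s$. These elements lie in every non-zero $\delta$-stable member of $\J(B)$. Set
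$$e=ca^s,\qquad \widehat c=cz^s,$$
and note that $\delta(e)=0$.

The relation $xa=\lambda ax+(1-\lambda)a^2$ shows that $z^n$ is a $k$-linear combination of the $a^jx^{n-j}$, and also of the $x^{n-j}a^j$. Thus $\widehat c\in E$, and $\widehat c$ lies in every non-zero member of $\J(E)$. Conjugation by $\widehat c$ agrees with $\varphi\sigma^s$ on $B^\circ$, and also on $z$ because $\mu^{-1}=\nu\lambda^s$. Hence $\widehat c$ is a boundary element of $E$, and $S=E[\widehat c^{\,-1}]$.

\medskip\noindent$\bullet$ Step 2: assertions 1 and 2.

By (\ref{delta}) and local nilpotence, each homogeneous $b\in B$ is killed by a product of operators $\Ad(a)-t^j$. It is an eigenvector of $\Ad(c)$, as are $a$, $z$ and $\widehat c$. These last three elements are also eigenvectors of $\Ad(a)$. So $c$ and $e$ are split in $B$ and in $S$. Clearly $S[c^{-1}]=B^\circ[z^{\pm1};\sigma]$.

The unit $\widehat c^{\,2n}$ is a linear combination of the elements $x^{2sn-j}a^jc^{2n}$ with $0\leq j\leq2sn$. Now $a^jc^{2n}$ lies in $Bc^n$ if $j\leq sn$, and in $Be^n$ if $j\geq sn$. This proves assertion 1.

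\medskip\noindent$\bullet$ Step 3: the algebra $B[e^{-1}]$.

This algebra contains $y=a^{-1}=e^{-1}ca^{s-1}$. On it, $\delta$ is locally nilpotent and divisible by $\hbar$, and $\delta(y^n)=(1-\lambda^{-n})y^{n-1}$. Let $C$ be the kernel of $\delta$ in $B[e^{-1}]$. If $b$ is homogeneous and $\delta^{n+1}(b)=0$, then subtracting a suitable multiple of $\hbar^{-n}\delta^n(b)y^n$ from $b$ gives an element killed by $\delta^n$. Further, $ab=\sigma(b)a$ for $b\in C$. It follows that
$$B[e^{-1}]=C[y;\sigma^{-1}].$$
Thus $I=B\cap yB[e^{-1}]$ belongs to $\J(B)$, it contains $c=ey^s$ but not $e$, and $C\simeq(B/I)[e^{-1}]$.

\medskip\noindent$\bullet$ Step 4: $e$ is a boundary element of $B/I$.

It is normal, since it acts on $C$ by $\varphi\sigma^s$. Suppose that some $I'\supsetneq I$ in $\J(B)$ does not contain $e$. Then $I'$ extends to $\mathfrak p+yB[e^{-1}]$ for a non-zero graded completely prime ideal $\mathfrak p$ of $C$. The contraction of $\mathfrak p[y;\sigma^{-1}]$ to $B$ is a non-zero member of $\J(B)$ which does not contain $c$. This contradicts the choice of $c$.

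It remains to show that $e$ is indivisible in $B/I$. For this it is enough that $a$ be indivisible in $B^\circ$, since then $B[e^{-1}]$, and hence $C$, has non-zero fibres. Suppose that $a$ vanishes in the fibre at $\kappa\in\{q,1\}$. Then so does $\hbar^{-1}\delta$, and $I_\kappa E_\kappa$ is a graded prime ideal, which is Poisson if $\kappa=1$. By Proposition \ref{known}, it is the reduction of some $J'\in\J(E)$, and $J'\cap B\subseteq I$. The ideal $J'\cap B$ is $\delta$-stable and does not contain $e$, so it is zero by Step 1. Hence $J'\subseteq J^+$, and $c$ vanishes in $(E/J^+)_\kappa$. But $c$ is a boundary element of $E/J^+$, a contradiction.

\medskip\noindent$\bullet$ Step 5: assertion 3.

By Step 4, $C$ is a Richardson algebra of length $N-1$. Set $\zeta=yz=yx-1$. The relations (\ref{gwa}), with $D=C$ and $\tau=\sigma$, follow from $zy=\lambda^{-1}yz$. As $\widehat c$ is a unit multiple of $e\zeta^s$, we have $S[e^{-1}]=C[y;\sigma^{-1}][x;\sigma,\delta][\zeta^{-1}]$. This algebra has the stated decomposition.

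Finally, all the above elements are homogeneous, so the constructions survive the adjunction of the $u_i$. One then takes $D=C[u_1^{\pm1},\dots,u_m^{\pm1}]$. \fin

In the second case of Proposition \ref{cover} we say that $S$ is \emph{glued}. A module is \emph{$c$-torsion} if each of its elements is killed by a power of $c$. By assertion 1, a left $S$-module which is both $c$-torsion and $e$-torsion is zero. Apply this to the kernel and cokernel of $M\to M[e^{-1}]$. We obtain:
\begin{equation}\label{excision}
\mbox{$e$ acts bijectively on every $c$-torsion left $S$-module.}
\end{equation}
In particular, $S=S[c^{-1}]\cap S[e^{-1}]$.

\section{Leaf algebras.}

Here we specialise the centre of a Richardson algebra, and identify the fibres at $q$ and at $1$ of the result. All inductions are on the length.

\subsection{The centre.}

By inverting the successive elements $c$, we embed any Richardson algebra $S$ in a quantum torus $T$. The centre $Z(T)$ is the Laurent polynomial ring on the radical of the integral skew form of $T$.

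\begin{lem}\label{centre}
We have $Z(S)=Z(T)$, and both $S$ and $T/S$ are flat over this ring. If $S$ is glued, then $Z(S)\subseteq Z(D)[\zeta^{\pm1}]$. For each $\epsilon\in k^\times$, the substitution $\zeta\mapsto\epsilon$ embeds $Z(S)$ in $Z(D)$ as the Laurent polynomial ring on a sublattice of finite index.
\end{lem}
\preuve We may assume that $S$ is glued. The centre $Z'$ of $S[c^{-1},e^{-1}]=D[\zeta^{\pm1}][y^{\pm1}]$ commutes with $\zeta$, so it lies in $Z(D)[\zeta^{\pm1}]$. It is therefore spanned by the $b\zeta^n$ such that $b$ is a monomial of $Z(D)$ and $\tau(b)=\lambda^nb$. Since $\lambda$ is a non-trivial power of $t$, the substitution $\zeta\mapsto\epsilon$ has the stated property for $Z'$.

By induction, $Z(T)=Z(S[c^{-1}])\subseteq Z'$. The ring $Z'$ is also the centre of the quantum torus obtained by adjoining $\zeta^{\pm1}$ and $y^{\pm1}$ to that of $D$. So $Z(T)$ and $Z'$ have the same field of fractions, namely the centre of the division ring of fractions of $S$. An inclusion of Laurent polynomial rings sends monomials to monomials, and therefore $Z(T)=Z'$. This ring lies in $S[c^{-1}]\cap S[e^{-1}]=S$.

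By (\ref{excision}) and (\ref{gwa}), there is an isomorphism of $Z(S)$-modules
$$S[c^{-1}]/S\;\simeq\;\bigoplus_{n\geq1}D[\zeta^{\pm1}]\Big/\Big\langle\prod_{j=1}^n(1+\lambda^{-j}\zeta)\Big\rangle .$$
Each summand is filtered by copies of $D$ on which $\zeta$ acts as a unit of $k$. These are flat over $Z(D)$ by induction, and hence over $Z(S)$. The flatness of $S$ and $T/S$ now follows from that of $S[c^{-1}]$ and $T/S[c^{-1}]$. \fin

A \emph{leaf algebra} is an algebra $\A=S\otimes_{Z(S)}k$, for some $k$-algebra homomorphism $\chi:Z(S)\to k$. By Lemma \ref{centre}, it is $k$-flat and embeds in $T\otimes_{Z(S)}k$, and this map is injective on fibres. The latter algebra is a quantum torus with a non-degenerate form. Its rank is thus an even number $2d$, which we call the \emph{rank} of $\A$. In particular, the fibres of $\A$ are domains.

Assume that $S$ is glued. Then $\A[c^{-1}]$ is a leaf algebra of the same rank. Let $\A''$ be the quotient of $D$ by the image of $\ker\chi$ under $\zeta\mapsto-\lambda$. By Lemma \ref{centre}, after extending $k$, it is a finite product of leaf algebras of length $N-1$. These have rank $2d-2$, since the quantum torus of $D$ has two generators fewer than $T$, while the centres have equal ranks. From now on we assume that $k$ is large enough for every step of the induction.

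\subsection{Torsion modules.}

Let $S$ be glued. By (\ref{gwa}),
$$\Pi=\A[e^{-1}]/\A[e^{-1}]y=\bigoplus_{n\geq0}x^n\A''$$
is an $(\A[e^{-1}],\A'')$-bimodule, which is free on the right. It is a quotient of $\A[e^{-1}]/\A[e^{-1}]c$, and by (\ref{excision}) the latter is $\A/\A c$. So $\Pi$ is finitely generated over $\A$. Consider the exact functor $\Phi=\Pi\otimes_{\A''}-$, from $\A''$-modules to $c$-torsion $\A$-modules.

\begin{prop}\label{kashiwara}
In the fibres over $\F$ and at $q$, the functor $\Phi$ is an equivalence, and $y$ acts surjectively on $\Phi(V)$ with kernel $V$.
\end{prop}
\preuve We have $y(x^n\otimes v)=(1-\lambda^n)x^{n-1}\otimes v$, which gives the second assertion. Let $M$ be $c$-torsion. By (\ref{excision}), it is an $\A[e^{-1}]$-module on which $y$ is locally nilpotent. The kernel $V$ of $y$ is $D$-stable and is killed by $xy=1+\lambda^{-1}\zeta$, so it is an $\A''$-module. The map $\Phi(V)\to M$ is injective on the kernel of $y$, and hence injective.

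Let $M'$ be its image, and let $m\in M$. By induction on the power of $y$ which kills $m$, we may assume that $ym\in M'=yM'$. Then $m\in M'+V=M'$. \fin

\subsection{The fibre at $1$.}

\begin{prop}\label{leaf}
The variety $L=\mathrm{Spec}\,\A_1$ is smooth, irreducible and symplectic, of dimension $2d$. If $S$ is glued, the reduced zero set of $c$ is a smooth divisor with trivial normal bundle. It is isomorphic to $L''\times\C$, where $L''=\mathrm{Spec}\,\A''_1$, and the symplectic form of $L$ restricts on it to the pull-back of that of $L''$.
\end{prop}
\preuve The result is clear for quantum tori, and $\A_1$ is a domain. In the glued case, it holds on $\{c\neq0\}$ by induction. The zero set of $c$ lies in $\{e\neq0\}$, where it is defined by $y$, and $\A_1[e^{-1}]/\langle y\rangle=\A''_1[x]$. So $L$ is smooth.

By (\ref{gwa}), $\{x,y\}$ is a non-zero multiple of the unit $\zeta$, and $\{b,y\}\in\langle y\rangle$ for $b\in D$. Take $x$, $y$ and local coordinates of $L''$ lifted to $D$ as coordinates on $L$. Along $y=0$, the Pfaffian of the bracket is then $\pm\{x,y\}$ times that of $L''$, and so is non-zero. The same formulas show that $L''$ is the symplectic reduction of the divisor $y=0$. \fin

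\subsection{The fibre at $q$.}

\begin{prop}\label{primitive}
Let $P$ be a primitive ideal of $U_q^+[w]$ in the stratum indexed by $v$. Then $A_P$ is simple, and it is the fibre at $q$ of a leaf algebra $\A$. The variety $\mathrm{Spec}\,\A_1$ is a symplectic leaf of the open Richardson variety of $(v,w)$.
\end{prop}
\preuve Let $J\in\J$ be attached to $v$, let $b$ be a boundary element of $R/J$, and set $S=R(J)$. The algebra $(U_q^+[w]/P)[b^{-1}]$ is a primitive factor of $S_q$. As $S_q$ has no non-zero proper graded ideal, its ideals are generated by their intersections with its centre \cite[II.3.9]{BG}. This centre is $Z(S)_q$, by Lemma \ref{centre} and because $q$ is not a root of unity. By the Nullstellensatz, the primitive factor is obtained from a character of $Z(S)_q$. It is therefore simple, and so equals $A_P$.

Lift the character to $\chi:Z(S)\to k$, and let $\A$ be the resulting leaf algebra. By Proposition \ref{leaf}, $\mathrm{Spec}\,\A_1$ is a connected symplectic closed Poisson subvariety of $\mathrm{Spec}\,S_1$. Hence it is a leaf. \fin

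\section{Modules and dimensions.}

In this section $A=\A_q$, where $\A$ is a leaf algebra of rank $2d$. In the glued case we write $A''=\A''_q$. The inductions start from the following result of Brookes \cite{Br}, which builds on \cite{MP}. Consider a quantum torus of rank $n$ over a field, and let $r$ be the largest rank of a sublattice which spans a commutative subalgebra. Then the Krull and global dimensions are $r$, and non-zero modules have Gelfand-Kirillov dimension at least $n-r$. For our tori, $n=2d$ and $r=d$.

\subsection{Growth of modules.}

The algebra $A$ is a factor of an iterated Ore extension of $R_q$ by diagonal automorphisms. By the Levendorskii-Soibelman relations and \cite{BGL}, that extension has a filtration whose graded algebra is a quantum affine space with generators of positive degrees. Consequently $A$ and $A\otimes A^{\rm op}$ are Noetherian. Moreover, on finitely generated $A$-modules, $\gk$ is integer valued, exact and finitely partitive.

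\begin{lem}\label{growth}
\begin{enumerate}
\item Let $b\in A$ be the non-zero image of a split element, and let $M$ be an $A$-module on which $b$ is injective. Then $\gk_{A[b^{-1}]}M[b^{-1}]=\gk_AM$.
\item In the glued case, $\gk_A\Phi(V)=\gk_{A''}V+1$ for $V\neq0$.
\end{enumerate}
\end{lem}
\preuve 1. Choose a finite dimensional $\Ad(b)$-stable generating subspace $G\ni1$ of $A[b^{-1}]$, and $r$ such that $b^rG\subseteq A$. Then $b^{rn}G^n=(b^rG)^n$. So $\dim G^nm=\dim(b^rG)^nm$ for $m\in M$, which gives one inequality. The other is clear.

2. By assertion 1, we may compute over $A[e^{-1}]$. Let $G\ni1,\zeta^{\pm1}$ be a finite dimensional generating subspace of $D_q[\zeta^{\pm1}]$ which is stable under $\tau$, where $\tau(\zeta)=\lambda^{-1}\zeta$. Set $G'=G+\C x+\C y$. For $v\in V$, we have $G'^nv\subseteq\bigoplus_{j\leq n}x^j\otimes G^nv\subseteq G'^{2n}v$. \fin

\subsection{Krull and global dimensions.}

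\begin{theo}\label{dimensions}
We have $\gk A=2d$, and every non-zero $A$-module $M$ satisfies $\gk M\geq d$. Finitely generated modules with $\gk M=d$ have finite length. The Krull and global dimensions of $A$ are both equal to $d$.
\end{theo}
\preuve The first assertion follows from Lemma \ref{growth} by localising to the quantum torus. For the second we may assume that $A$ is glued. If $c$ is injective on $M$, then $\gk M=\gk M[c^{-1}]\geq d$ by induction. Otherwise $M$ contains a non-zero $\Phi(V)$, and $\gk M\geq(d-1)+1$.

Finite partitivity now gives the assertion on length, and bounds the Krull dimension by $2d-d$ (see \cite[8.3.17--18]{MR}). Krull and global dimensions do not increase under Ore localisation, so both are at least $d$.

For the upper bound on global dimension, it suffices to bound flat dimensions, since $A$ is Noetherian. The module $\Pi_q$ has flat dimension at most $1$ over $A[e^{-1}]$, and hence over $A$. By induction, every $c$-torsion module $\Pi_q\otimes_{A''}V$ has flat dimension at most $1+(d-1)$. For any $M$, the flat dimension of $M[c^{-1}]$ is at most $d$ by induction, and the map $M\to M[c^{-1}]$ has $c$-torsion kernel and cokernel. Hence $M$ has flat dimension at most $d$. \fin

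A simple $U_q^+[w]$-module with annihilator $P$ is an $A_P$-module. Using Lemma \ref{growth} again, we obtain Bernstein's inequality.

\begin{cor}
Every simple $U_q^+[w]$-module $M$ satisfies $2\,\gk M\geq\gk\big(U_q^+[w]/\mathrm{Ann}\,M\big)$.
\end{cor}

The last paragraph of the proof of Theorem \ref{dimensions} has two further uses. First, it applies to $A\otimes\Lambda$ for any $\C$-algebra $\Lambda$, and shows that its weak dimension exceeds that of $\Lambda$ by at most $2d$. So $A\otimes A^{\rm op}$ has finite global dimension.

Next, it applies to $\A_\F$. Thus the three fibres of $\A$ have finite global dimension. For any $\A$-module $M$, the kernel and cokernel of $M\to M_\F$ are filtered by modules over $\A_q$ and $\A_1$. Hence $\A$ itself has finite global dimension.

\subsection{Simple holonomic modules.}

A finitely generated module is \emph{holonomic} if its Gelfand-Kirillov dimension is half that of the algebra.

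\begin{theo}\label{cells}
There are simple quantum tori $T_1,\dots,T_r$, of ranks $2d_1,\dots,2d_r$, with the following properties.
\begin{enumerate}
\item There is a chain of localising subcategories $0=\mathcal C_0\subset\dots\subset\mathcal C_r=\mathrm{Mod}\,A$ such that $\mathcal C_i/\mathcal C_{i-1}\simeq\mathrm{Mod}\,T_i$.
\item $L$ is the disjoint union of locally closed subvarieties isomorphic to $(\C^*)^{2d_i}\times\C^{d-d_i}$, for $1\leq i\leq r$.
\item The simple holonomic $A$-modules correspond bijectively, up to isomorphism, to the pairs $(i,V)$ with $V$ a simple holonomic $T_i$-module.
\end{enumerate}
\end{theo}
\preuve In the glued case, take the tori attached to the factors of $A''$, followed by those attached to $A[c^{-1}]$. Assertions 1 and 2 follow by induction from Propositions \ref{kashiwara} and \ref{leaf}.

By Lemma \ref{growth}, $\Phi$ matches the simple holonomic modules over the factors of $A''$ with the $c$-torsion simple holonomic $A$-modules. Any other simple holonomic $A$-module localises to a simple holonomic $A[c^{-1}]$-module, of which it is the $A$-socle. Conversely, a non-zero finitely generated $A$-submodule of a simple holonomic $A[c^{-1}]$-module is holonomic. It has finite length by Theorem \ref{dimensions}, and so contains a simple submodule. \fin

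\section{Hochschild homology and cohomology.}

We keep the notations $\A$, $A=\A_q$ and $L=\mathrm{Spec}\,\A_1$. The link between $A$ and $L$ is provided by algebraic $K$-theory.

\subsection{The tools.}

We write $K(-)$ for the $K$-theory spectrum and $\perf(-)$ for the category of perfect complexes. For a $\C$-algebra or a complex variety $X$, set
$$\Kb(X)=K(X)\otimes_{K(\C)}\C.$$
The tensor product is taken over the commutative ring spectrum $K(\C)$, along $K(\C)\to K_0(\C)=\Z\subset\C$. We use the following results.
\begin{description}
\item[(K1)] For a Noetherian ring $\Lambda$ of finite global dimension, $K(\Lambda)$ is the $K$-theory of finitely generated modules. It therefore satisfies localisation, d\'evissage and homotopy invariance \cite{Qu}. For an automorphism $\theta$, the canonical map from the homotopy coinvariants $K(\Lambda)_{h\Z}$ to $K(\Lambda[u^{\pm1};\theta])$ is an equivalence \cite{Gr}.
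\item[(K2)] The Dennis trace is multiplicative \cite{BGT}, so it induces a natural map from $\Kb$ to the Hochschild complex $\HH$ over $\C$. The functor $\HH$ sends exact sequences of $\C$-linear categories to fibre sequences \cite{Ke}.
\item[(K3)] On smooth complex varieties, the Beilinson regulator is a natural map of commutative ring spectra from $K$ to absolute Hodge cohomology \cite{BNT}. Project the part of twist $p$ onto the piece of weight $2p$. This gives a natural map of ring spectra $K(X)\to\mathcal E(X)$, where $\pi_i\mathcal E(X)=\bigoplus_p\gr_{2p}H^{2p-i}(X,\C)$. As $\mathcal E(\mathrm{pt})=\C$, it induces a map $\Kb(X)\to\mathcal E(X)$.
\end{description}

\subsection{Passing from $q$ to $1$.}

\begin{lem}\label{sequence}
In the glued case, $\Phi$ and localisation give a fibre sequence
$$K(\A'')\longrightarrow K(\A)\longrightarrow K(\A[c^{-1}]).$$
The same holds in each fibre.
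\end{lem}
\preuve All the rings involved are Noetherian of finite global dimension. By the localisation theorem, we must show that $\Phi$ induces an equivalence from $K(\A'')$ to the $K$-theory of finitely generated $c$-torsion modules. Over $\F$ and at $q$, this follows from Proposition \ref{kashiwara}. At $1$, d\'evissage identifies the target with $K(\A''_1[x])$, and $\Phi$ is extension of scalars. So homotopy invariance applies.

Over $k$, consider in the source and in the target the subcategory of $k$-torsion modules. By d\'evissage, its $K$-theory is the sum of those of the two closed fibres. The quotient category is the corresponding category over $\F$. The result follows by comparing the two localisation sequences. \fin

\begin{prop}\label{transfer}
We have $\Kb(A)\simeq\Kb(L)$ and $K_0(A)\simeq K_0(L)$.
\end{prop}
\preuve For $\kappa\in\{q,1\}$, we claim that the base change map
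$$K(\A)\otimes_{K(k)}K(\C)\longrightarrow K(\A_\kappa)$$
is an equivalence. For quantum tori, this follows from (K1) by adjoining one variable at a time. In the glued case, the functors of Lemma \ref{sequence} are $k$-linear and commute with base change, since $\Pi$ is $k$-flat. So the claim follows by induction.

On $\pi_0$ we obtain $K_0(A)\simeq K_0(\A)\simeq K_0(L)$, because $K_0(k)=\Z$. A map from a connective commutative ring spectrum to a discrete ring is determined by its effect on $\pi_0$. Hence the two maps $K(k)\to K(\C)\to\C$, given by $\kappa=q$ and $\kappa=1$, are equivalent. Both $\Kb(A)$ and $\Kb(L)$ are therefore equivalent to $K(\A)\otimes_{K(k)}\C$. \fin

\subsection{Hochschild homology.}

\begin{prop}\label{homology}
The maps $\Kb(A)\to\HH(A)$ and $\Kb(L)\to\mathcal E(L)$ are equivalences. Consequently,
$$\HH_i(A)\simeq\bigoplus_p\gr_{2p}H^{2p-i}(L,\C).$$
\end{prop}
\preuve $\bullet$ The first map, for quantum tori. The Hochschild complex of a quantum torus $\Theta$ is graded by the lattice of $\Theta$. Let $\HH(\Theta)^{(0)}$ be its summand of degree zero. For any skew Laurent extension $\Lambda[u^{\pm1};\theta]$, the part of the Hochschild complex of degree zero in $u$ is $\HH(\Lambda)_{h\Z}$. By (K1) and induction on the rank, the composite $\Kb(\Theta)\to\HH(\Theta)^{(0)}$ is an equivalence.

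Suppose that the form of $\Theta$ is non-degenerate. On a summand of non-zero degree, conjugation by a suitable monomial is multiplication by a scalar different from $1$. Inner automorphisms act trivially on Hochschild homology, so this summand is acyclic.

\medskip\noindent$\bullet$ The first map, in the glued case. The sequence
$$\perf(A'')\stackrel{\Phi}{\longrightarrow}\perf(A)\longrightarrow\perf(A[c^{-1}])$$
is exact. Indeed, the last functor is a quotient functor, up to direct summands, whose kernel is generated by $A/Ac$ (see \cite{NR}). By (\ref{excision}), $A/Ac$ is an iterated extension of $s$ copies of $\Pi_q$. The complex $\mathrm{RHom}_A(\Pi_q,\Pi_q)$ can be computed over $A[e^{-1}]$, where it is $y:\Pi_q\to\Pi_q$. By Proposition \ref{kashiwara}, it is $A''$, placed in degree $0$. Thus $\Phi$ is fully faithful, and its image is the kernel. We conclude by (K2), Lemma \ref{sequence} and induction.

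\medskip\noindent$\bullet$ The second map. Call a smooth variety \emph{good} if this map is an equivalence for it. A point is good, and so is a finite disjoint union of good varieties. If $X$ is good, then so is $X\times\C$. So is $X\times\C^*$, because on each side we obtain a free module on $1$ and the class of the coordinate, and the regulator matches these classes. In particular, tori are good.

Both $K$ and $\mathcal E$ are homotopy invariant and satisfy Nisnevich descent. Let $Y\subset L$ be the divisor of Proposition \ref{leaf}. By homotopy purity \cite{MV}, for both theories the fibre of the restriction from $L$ to $L\setminus Y$ is the fibre of the restriction from $Y\times\C$ to $Y\times\C^*$, compatibly with the regulator. Since $Y\simeq L''\times\C$ and $L\setminus Y$ are good by induction, so is $L$.

The displayed formula now follows from Proposition \ref{transfer}. \fin

\begin{lem}\label{lefschetz}
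The cohomology of $L$ has only even weights. Let $\omega$ be the class of the symplectic form in $\gr_4H^2(L,\C)$. For all $j$ and all $p\leq d$, multiplication by $\omega^{d-p}$ is an isomorphism
$$\gr_{2p}H^j(L,\C)\longrightarrow\gr_{4d-2p}H^{j+2d-2p}(L,\C).$$
\end{lem}
\preuve For a torus, this is the Lefschetz property of a non-degenerate $2$-form in an exterior algebra. In the glued case, consider the Gysin sequence
$$\cdots\to H^{j-2}(L'')(-1)\to H^j(L)\to H^j(L\setminus Y)\to\cdots.$$
It is a sequence of mixed Hodge structures. By Proposition \ref{leaf}, it is compatible with multiplication by the symplectic classes of the three varieties. Weight $2p$ on $L$ corresponds to weight $2(p-1)$ on $L''$, and $(d-1)-(p-1)=d-p$. We conclude by induction and the five lemma. \fin

\subsection{Hochschild cohomology.}

\begin{theo}\label{main}
Let $P$ be a primitive ideal of $U_q^+[w]$, and let $L$ be the corresponding symplectic leaf, of dimension $2d$. Then $A_P$ is Calabi-Yau of dimension $2d$, we have $K_0(A_P)\simeq K_0(L)$ and, for all $i$,
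$$\HH^i(A_P)\simeq\HH_{2d-i}(A_P)\simeq H^i(L,\C).$$
\end{theo}
\preuve Set $A=A_P$ and $A^e=A\otimes A^{\rm op}$. The assertion on $K_0$ follows from Propositions \ref{primitive} and \ref{transfer}. By Proposition \ref{homology} and Lemma \ref{lefschetz},
$$\HH_{2d-i}(A)\simeq\bigoplus_p\gr_{2p}H^{2p-2d+i}(L,\C)\simeq\bigoplus_p\gr_{4d-2p}H^{i}(L,\C)\simeq H^i(L,\C).$$

We saw in Section 4 that $A^e$ is Noetherian of finite global dimension, and that $A$ has a filtration whose graded algebra is a factor of a quantum affine space. By \cite{V1}, the last property implies that $A$ has a rigid dualizing complex. Since $A$ is simple, this complex has the form $\Omega[n]$ with $\Omega$ an invertible bimodule \cite{YZ}. Rigidity then says that $\mathrm{RHom}_{A^e}(A,A^e)\simeq\Omega^{-1}[-n]$. Localising on both sides to the quantum torus, which has rank $2d$, shows that $n=2d$. Van den Bergh duality \cite{V2} now gives
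$$\HH^i(A,M)\simeq\HH_{2d-i}(A,\Omega^{-1}\otimes_AM)$$
for every bimodule $M$. Taking $M=\Omega$ and $i=0$, we find $\HH^0(A,\Omega)\simeq H^0(L,\C)\neq0$. So there is a non-zero bimodule map $A\to\Omega$. Both bimodules are simple, and hence $\Omega\simeq A$. Thus $A$ is Calabi-Yau, and $\HH^i(A)\simeq\HH_{2d-i}(A)$. \fin

By Lemma \ref{lefschetz}, $\omega^d\neq0$. Hence $\HH^{2i}(A_P)\neq0$ for $0\leq i\leq d$. In particular, if $d>0$, then $A_P$ is not Morita equivalent to a Weyl algebra.

\section{Derivations, units and examples.}

\subsection{Derivations and units.}

\begin{cor}
The dimension of $\HH^1(A_P)$ is the rank of the free abelian group $A_P^\times/\C^*$. In particular, all derivations of $A_P$ are inner if and only if $A_P^\times=\C^*$.
\end{cor}
\preuve For a leaf algebra $\A$ and $\kappa\in\{q,1\}$, we claim that $\A^\times/k^\times\to\A_\kappa^\times/\C^*$ is bijective. This is clear for quantum tori. In the glued case, $\A[c^{-1},e^{-1}]$ is a domain and a skew Laurent ring in $y$. So every unit of $\A[c^{-1}]$ is homogeneous in $y$. Such a unit is a unit of $\A=\A[c^{-1}]\cap\A[e^{-1}]$ exactly when its degree is zero, because the elements of $\A[e^{-1}]$ of positive degree lie in the proper left ideal $\A[e^{-1}]y$. The same holds in each fibre, and reduction preserves the degree of a unit. The claim follows by induction.

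Thus $A_P^\times/\C^*\simeq\C[L]^\times/\C^*$. As $L$ is smooth and rational, this group has rank $\dim H^1(L,\C)$. Now apply Theorem \ref{main}. \fin

\subsection{The simple factor algebras of $U_q^+(B_2)$.}

The algebras $A_{\alpha,\beta}$ of \cite{La}, with $(\alpha,\beta)\neq(0,0)$, are obtained by specialising the two generators of the centre of $U_q^+(B_2)$ to $\alpha$ and $\beta$. After rescaling the coordinates, the corresponding leaf is the surface
$$x_1x_2x_3+x_3^2+\alpha x_1+\beta=0.$$
It is the union of the torus $x_1x_3\neq0$ and of some disjoint affine lines, whose number is therefore its Euler characteristic. The units of $A_{\alpha,\beta}$ are computed in \cite{La}, and they give $\HH^1$. We obtain the following dimensions.
$$\begin{array}{l|c|ccc}
 & \mbox{lines} & \HH^0 & \HH^1 & \HH^2\\ \hline
\alpha=0 & 2 & 1 & 1 & 2\\
\beta=0 & 1 & 1 & 1 & 1\\
\alpha\beta\neq0 & 3 & 1 & 0 & 2
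\end{array}$$
So algebras from different families are not Morita equivalent. All of them are hereditary, of Krull dimension $1$.

\subsection{Quantum matrices.}

Let $m$ and $n$ be coprime, with $mn$ even. The algebra of $m\times n$ quantum matrices is one of the $U_q^+[w]$, and its zero ideal is primitive \cite{LL}. The corresponding leaf is the top open positroid variety of the Grassmannian of $m$-planes in $\C^{m+n}$. Its cohomology was computed by Galashin and Lam \cite{GaLa}. By Theorem \ref{main}, the localisation of the algebra of quantum matrices at its non-zero normal elements has Hochschild cohomology of total dimension
$$2^{m+n-1}\cdot\frac{1}{m+n}\binom{m+n}{m},$$
a power of $2$ times a rational Catalan number.

\end{document}
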